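\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\SS{\mathbf{S}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\RP{\mathbb{RP}}


\begin{document}

\title{Irreducible 3-manifolds with a geometric cyclic presentation are Dunwoody or twisted Dunwoody manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, if a Heegaard diagram of a closed orientable irreducible 3-manifold induces a cyclic presentation with $n$ generators, then the manifold has a genus $n$ diagram with a cyclic symmetry of order $n$ realizing the shift. For odd $n$, the manifold is therefore a Dunwoody manifold, that is, a strongly-cyclic branched covering of a $(1,1)$-knot. For even $n$ there is exactly one further possibility, in which the symmetry reverses the orientation. Examples show that neither this alternative nor the irreducibility can be omitted. For odd $n$ we also determine the summands of the reducible manifolds: they come from arbitrary cyclic branched coverings of $(1,1)$-knots and of two-bridge links.

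\medskip
\noindent{\it Mathematics Subject Classification 2020:} Primary 57M12, 57K30; Secondary 57M05, 20F05.\\
{\it Keywords:} Dunwoody manifolds, cyclically presented groups, Heegaard diagrams, $(1,1)$-knots, cyclic branched coverings, characteristic submanifold.
\end{abstract}

\section{Introduction}

When a cyclic presentation is read from a Heegaard diagram, one may ask whether the manifold inherits the symmetry of the presentation. Dunwoody \cite{D} constructed a six-parameter family of diagrams for which it does. Grasselli and Mulazzani \cite{GM} identified the resulting manifolds as strongly-cyclic branched coverings of $(1,1)$-knots. Mulazzani \cite{Mu} showed that all such coverings have geometric cyclic presentations, and Cattabriga and Mulazzani \cite{CM} proved that all of them are Dunwoody manifolds. In these results the symmetry of the manifold is part of the hypothesis. Without it, the results known to us concern Whitehead graphs or particular families of words. Howie and Williams \cite{HW}, correcting and extending \cite{D}, classified the planar Whitehead graphs of cyclic presentations, and observed that the symmetry of the Fibonacci manifolds differs from Dunwoody's in reversing the orientation. Williams \cite{W} lists the known families of spines whose graphs are not of Dunwoody type, and adds a new one.

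Here we remove the symmetry from the hypothesis of the theorem of \cite{CM}. We show that an irreducible manifold with a geometric cyclic presentation on $n$ generators always has a cyclically symmetric diagram of genus $n$ (Theorem \ref{main}). Nothing is assumed about the defining word or the given diagram. The manifold is then either a Dunwoody manifold or, for even $n$ only, its orientation-reversing analogue, which we call a twisted Dunwoody manifold.

The statement is sharp: there are hyperbolic twisted Dunwoody manifolds which are not Dunwoody manifolds of any order, and there is a reducible manifold with a geometric cyclic presentation which belongs to neither class. For odd $n$ we also treat reducible manifolds (Theorem \ref{odd}). There the coverings of $(1,1)$-knots which are not strongly-cyclic appear, together with the coverings of two-bridge links. We do not obtain the corresponding list of summands for reducible manifolds and even $n$.

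Our main tool is Johannson's theory of homotopy equivalences \cite{J,CaM}. The idea of studying curves on a handlebody through their canonical cyclic splitting is found in the work of Otal \cite{O} and Cashen \cite{Ca}. We refer to \cite{He} for 3-manifolds and to \cite{Se} for groups acting on trees. The Poincar\'e conjecture \cite{MT} is used without further mention.

\section{Geometric cyclic presentations and Dunwoody manifolds}\label{prelim}

All 3-manifolds are compact, connected and orientable, and all periodic maps are smooth. We count $\SS^3$ among the lens spaces.

A {\it diagram} is a pair $(H,\gamma)$, where $H$ is a handlebody and $\gamma$ is a finite family of disjoint simple closed curves on $\partial H$ such that all components of $\partial H-\gamma$ are planar. Attaching 2-handles along $\gamma$ and capping off the boundary spheres gives a closed manifold $M(H,\gamma)$. If $H$ has genus $g$, then $\gamma$ has at least $g$ curves. Equality holds exactly when $\partial H-\gamma$ is connected, and then $(H,\gamma)$ is a {\it Heegaard diagram}.

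Let $F$ be the free group on $x_0,\dots,x_{n-1}$, and let $\theta(x_i)=x_{i+1}$ (subscripts mod $n$) be the {\it shift}. For $w\in F$, the cyclic presentation
$$G_n(w)=\langle x_0,\dots,x_{n-1}\mid w,\theta(w),\dots,\theta^{n-1}(w)\rangle$$
is {\it geometric for $M$} if $M$ has a Heegaard diagram $(H,\beta)$, with $\beta=\{\beta_0,\dots,\beta_{n-1}\}$, and an identification $\pi_1(H)=F$ under which $\beta_i$ represents the conjugacy class of $\theta^i(w)$. This holds, in particular, if the presentation complex is a spine of $M$, whether or not the word is reduced.

A genus $n$ Heegaard diagram $(H,\beta)$ is {\it cyclic of order $n$} if there is a homeomorphism $\rho$ of $H$ of order $n$ which cyclically permutes both the curves of $\beta$ and the discs of a complete meridian system of $H$. Such a diagram induces a cyclic presentation, and its {\it symmetry} $\rho$ extends to $M$ by coning. The manifolds $M(a,b,c,n,r,s)$ defined by the admissible diagrams of \cite{D}, with the conventions of \cite{CM}, will be called {\it Dunwoody manifolds of order $n$}. Those of order one are the manifolds of Heegaard genus at most one.

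A {\it $(1,1)$-knot} is a knot meeting each solid torus of a genus one Heegaard splitting in a trivial arc. An $n$-fold cyclic covering branched over a knot is {\it strongly-cyclic} if the branching index is $n$.

\begin{proposition}\label{known}\textup{\cite{GM,Mu,CM}}
For $n\ge2$, the following conditions on a closed manifold $M$ are equivalent:
\begin{itemize}
\item[\textup{(a)}] $M$ is a Dunwoody manifold of order $n$;
\item[\textup{(b)}] $M$ is an $n$-fold strongly-cyclic branched covering of a $(1,1)$-knot;
\item[\textup{(c)}] $M$ has a cyclic diagram of order $n$ whose symmetry preserves the orientation.
\end{itemize}
\end{proposition}
\begin{proof}
The equivalence of (a) and (b) is proved in \cite{GM} and \cite{CM}. By \cite{Mu}, (b) implies (c), the symmetry being a generator of the covering group. Assume (c), and cut either handlebody of the splitting along its invariant system of discs. On the boundary of the resulting ball $\rho$ is conjugate to a rotation of order $n$, and we may take it to be a rotation on the whole ball. So the quotient of each handlebody is a solid torus, with a trivial arc as branching set, and (b) follows.
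\end{proof}

We call $M$ a {\it twisted Dunwoody manifold of order $n$} if it has a cyclic diagram of order $n$ whose symmetry $\rho$ reverses the orientation. Then $n$ is even. For $n\geq4$, the argument above, applied to $\rho^2$, shows that $M$ is an $(n/2)$-fold strongly-cyclic branched covering of a knot which is one-bridge with respect to a genus two splitting. Moreover, $\rho$ descends to an orientation-reversing involution preserving this knot.

\medskip

We now collect the tools needed in the proofs. Let $(H,\gamma)$ be a diagram, and let $\A$ be a finite family of disjoint, properly embedded discs and incompressible annuli in $H$ whose boundaries miss $\gamma$. Cutting $H$ along $\A$ gives handlebodies, called {\it pieces}. For a piece $W$, let $\gamma_W$ consist of the curves of $\gamma$ lying on $W$ and of the cores of the copies of the annuli on $\partial W$. Then $(W,\gamma_W)$ is a diagram, and we write $M_W=M(W,\gamma_W)$.

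\begin{proposition}\label{cut}
$M(H,\gamma)$ is the connected sum of the manifolds $M_W$ and of $b$ copies of $\SS^2\times\SS^1$, where $b$ is the first Betti number of the graph dual to $\A$.
\end{proposition}
\begin{proof}
The curves of $\partial\A$ bound disjoint discs in the capping balls. These complete $\A$ to a family of disjoint spheres, with the same dual graph. Cut along the spheres and fill in balls. A ball filling a sphere which comes from an annulus is a 2-handle attached along that annulus, while the other balls are absorbed by the capping balls. So we obtain the manifolds $M_W$.
\end{proof}

For a periodic map $\rho$ of a handlebody $W$, let $\pi_1(W,\rho)$ be the group of all the lifts of the powers of $\rho$ to the universal covering.

\begin{proposition}\label{discs}
Suppose that $\pi_1(W,\rho)$ is isomorphic to $\Z*\Z_d$ or to $\Z_d*\Z_e$, with $d,e\ge2$. Then there is a free $\langle\rho\rangle$-orbit of disjoint discs which cuts $W$ into balls. In the first case the balls form one orbit, with stabilizer $\Z_d$. In the second they form two orbits, with stabilizers $\Z_d$ and $\Z_e$.
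\end{proposition}
\begin{proof}
The equivariant loop theorem \cite{MY} gives an invariant family of disjoint discs cutting $W$ into balls. After doubling the discs, $\pi_1(W,\rho)$ acts without inversions, and with finite stabilizers, on the tree dual to their lifts. In this group every non-trivial finite subgroup lies in a unique maximal finite subgroup $K$. The union of the fixed sets of the non-trivial elements of $K$ is a subtree with stabilizer $K$, and different groups $K$ give disjoint subtrees. Collapse each of these subtrees to a point. All the remaining edges have trivial stabilizer.

In the quotient graph, collapse successively the edges which are not loops and have an end with trivial group. By the uniqueness of free product decompositions, a single edge is left. Collapsing an orbit of edges amounts to deleting an orbit of discs, so one free orbit of discs remains. Since the vertex stabilizers are still finite, the complementary pieces are simply connected, and hence are balls.
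\end{proof}

We say that a piece $W$ is {\it hyperbolic} if $W-\gamma_W$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. In this case $W$ has genus at least two, $\partial W-\gamma_W$ is incompressible, and the curves of $\gamma_W$ generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1(W)$. The following is the form in which we use the theorems of Johannson and Thurston.

\begin{proposition}\label{jsj}\textup{\cite{J,Mo}}
Let $(H,\gamma)$ be a diagram of genus at least two, such that the curves of $\gamma$ are non-trivial in $\pi_1(H)$ and $\partial H-\gamma$ is incompressible. Then there is a possibly disconnected submanifold $V\subset H$, containing $\gamma$, with the following properties.
\begin{itemize}
\item[\textup{(1)}] The frontier $\A$ of $V$ consists of incompressible annuli whose boundaries miss $\gamma$. None of them is parallel to an annulus of $\partial H-\gamma$.
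\item[\textup{(2)}] Each piece $W$ of $H$ cut along $\A$ is a solid torus, or an $I$-bundle whose vertical boundary is a neighbourhood of $\gamma_W$, or a hyperbolic piece lying outside $V$.
\item[\textup{(3)}] Suppose that an automorphism of $\pi_1(H)$ sends the conjugacy class of each curve $\gamma_i$ to that of $\gamma_{\pi(i)}$, for a permutation $\pi$. Then it is induced by a map $f:H\to H$ which sends an annular neighbourhood of $\gamma_i$ into one of $\gamma_{\pi(i)}$, and restricts to a homotopy equivalence of $V$ and to a homeomorphism of $\overline{H-V}$.
\end{itemize}
\end{proposition}

Here $V$ is the characteristic submanifold for the boundary pattern formed by annular neighbourhoods of the curves and by the complementary regions. This pattern is useful, because a disc meeting $\gamma$ exactly once would yield a compression of $\partial H-\gamma$. The enclosing property places a neighbourhood of $\gamma$ in $V$. Statement (3) is \cite[Theorem 24.2]{J} (see also \cite[Section 2.11]{CaM}), and the metric in (2) is given by Thurston's theorem for the double of $W$ along $\partial W-\gamma_W$.

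If the piece $W$ is a solid torus, then $M_W$ is a lens space. If it is an $I$-bundle, then its horizontal boundary is planar, so $M_W$ is $\SS^3$ or $\RP^3$.

\medskip

We apply these facts to a Heegaard diagram $(H,\beta)$ of $M$ inducing $G_n(w)$, with $n\ge2$ and $w\ne1$. Set
$$\Lambda=F\rtimes_\theta\langle t\mid t^n\rangle=\langle x_0\rangle*\langle t\rangle\cong\Z*\Z_n .$$
In $\Lambda$, centralizers of non-trivial elements are cyclic and all involutions are conjugate. By the Kurosh theorem, a finitely generated subgroup has the form $\Z_{d_1}*\dots*\Z_{d_r}$, where $d_i$ divides $n$ or $d_i=\infty$. Its Euler characteristic is $1-\sum_i(1-1/d_i)$. In particular, an infinite virtually cyclic subgroup is isomorphic to $\Z$ or to $\Z_2*\Z_2$.

Cut $H$ along compressing discs of $\partial H-\beta$ as long as possible. The pieces which carry no curves are balls; call the others $H_1,\dots,H_\nu$. Proposition \ref{cut} gives
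\begin{equation}\label{sum}
M=M_{H_1}\#\cdots\#M_{H_\nu}\#\,b(\SS^2\times\SS^1),\qquad F=F_0*F_1*\dots*F_\nu,
\end{equation}
where $F_j=\pi_1(H_j)$ for $j\ge1$, and $F_0$ is free of rank $b$. Since $\partial H_j-\beta$ is incompressible, $F_j$ is freely indecomposable relative to the curves on $H_j$. By the uniqueness of relative free decompositions, $\theta$ permutes the conjugacy classes of $F_1,\dots,F_\nu$. It does so cyclically, as it cyclically permutes the relators. So each $H_j$ carries $m=n/\nu$ curves, and the groups $\pi_1(M_{H_j})$ are all isomorphic.

Let $E$ be the normalizer of $F_1$ in $\Lambda$. Then $E/F_1\cong\Z_m$, and an element of $E\cap t^\nu F$ cyclically permutes the conjugacy classes of the $m$ curves on $H_1$. If $H_1$ has genus at least two, we apply Proposition \ref{jsj} to $H_1$ and to this automorphism, obtaining $V$, $\A$ and $f$. The map $f$ permutes the pieces.

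If a piece $W$ has genus at least two, then $\pi_1(W)$ fixes only one vertex of the tree dual to the lifts of $\A$, because the edge groups are cyclic. So $\pi_1(W)$ is self-normalizing in $F_1$, and its conjugacy class determines $W$. Let $E_W$ be its normalizer in $E$. Then $E_W/\pi_1(W)$ is cyclic of order $m_W=m/\ell$, where $\ell$ is the length of the $f$-orbit of $W$. Additivity of the Euler characteristic gives
\begin{equation}\label{chi}
\chi(E)=\sum\chi(E_W),
\end{equation}
where the sum runs over the orbits of pieces of genus at least two.

\begin{proposition}\label{action}
If $W$ is a hyperbolic piece, then $f^\ell|_W$ is homotopic to a map $\rho$ of order $m_W$, which permutes the curves of $\gamma_W$ as $f^\ell$ does and satisfies $\pi_1(W,\rho)=E_W$.
\end{proposition}
\begin{proof}
The map $f^\ell|_W$ is a homeomorphism preserving the annuli. By Mostow--Prasad rigidity, applied to the double, it is homotopic to an isometry $\rho$ with the same action on the cusps. Truncating the cusps equivariantly, we regard $\rho$ as a map of $(W,\gamma_W)$. The isometry group injects into ${\rm Out}(\pi_1(W))$, since the limit set does not lie in a circle. Also, $E_W$ injects into ${\rm Aut}(\pi_1(W))$, since $\pi_1(W)$ has trivial centralizer in $\Lambda$. So $\pi_1(W,\rho)$ and $E_W$ both coincide with the preimage in ${\rm Aut}(\pi_1(W))$ of the cyclic group generated by the outer class of $\rho$.
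\end{proof}

Two special situations are handled directly.

\begin{proposition}\label{lens}
Let $G_n(w)$ present $\pi_1(L(p,q))$, with $p\ge1$ and $n\geq2$. Suppose that the shift acts trivially on this group, or that $n=2$ and it acts by inversion. Then $L(p,q)$ has a cyclic diagram of order $n$ whose symmetry induces the shift.
\end{proposition}
\begin{proof}
Let $P(z)=\sum a_iz^i$, where $a_i$ is the exponent sum of $x_i$ in $w$. Then $\Z_p\cong\Z[z]/(z^n-1,P)$, with the shift acting as $z$, and $p=\prod_{\zeta^n=1}|P(\zeta)|$.

If the shift is trivial, then $|P(1)|=p$, so $P(\zeta)$ is an algebraic unit for every $n$-th root of unity $\zeta\neq1$. If $\zeta$ had prime order dividing $p$, then $P(\zeta)$ would be divisible by the non-unit $1-\zeta$. Hence $\gcd(p,n)=1$. It follows that the rotation $(z_1,z_2)\mapsto(e^{2\pi i/n}z_1,z_2)$ of $\SS^3$ induces a map of order $n$ on $L(p,q)$, all of whose non-trivial powers fix exactly the core $z_1=0$. This map is isotopic to the identity. The quotient is a lens space, and the branching set is a core, which is a $(1,1)$-knot.

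In the other case $|P(-1)|=p$, so $P(1)=\pm1$ and $p$ is odd. Then $L(p,q)$ is the double covering of $\SS^3$ branched over a two-bridge knot (trivial if $p=1$). This is a $(1,1)$-knot, and the covering involution acts by inversion. In both cases Proposition \ref{known} gives the diagram.
\end{proof}

\section{Main result}

Automorphisms of $\pi_1(M)$ are considered up to inner automorphisms.

\begin{theorem}\label{main}
Let $G_n(w)$ be geometric for a closed irreducible 3-manifold $M$. Then $M$ has a cyclic diagram of order $n$ whose symmetry induces the shift on $\pi_1(M)$. In particular, either $M$ is a Dunwoody manifold of order $n$, or $n$ is even and $M$ is a twisted Dunwoody manifold of order $n$.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial, and the case $M=\SS^3$ is covered by Proposition \ref{lens}. So let $n\ge2$ and $M\ne\SS^3$. Then $\pi_1(M)$ is non-trivial, freely indecomposable and not infinite cyclic. Hence $w\neq1$, and in (\ref{sum}) we have $b=0$ and $\nu=1$. Thus $\partial H-\beta$ is incompressible, $E=\Lambda$, and we may take $f$ to induce $\theta$.

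By Proposition \ref{cut}, the graph dual to $\A$ is a tree, and there is exactly one piece $W$ with $\pi_1(M_W)\ne1$. We have $M=M_W$. The map $f$ sends each piece to a piece, matching their curves up to homotopy, so it preserves the isomorphism type of these groups. Therefore $f(W)=W$. The map $\pi_1(W)\to\pi_1(M)$ is onto, and $f|_W$ induces the shift.

If $W$ is an $I$-bundle of genus at least two, then $M=\RP^3$ and Proposition \ref{lens} applies. If $W$ is a solid torus, then $M$ is a lens space. Let $u$ generate $\pi_1(W)$. Some $g\in tF$ satisfies $gug^{-1}=u^{\pm1}$. If the sign is positive, the shift is trivial on $\pi_1(M)$. If it is negative, the normalizer of $\langle u\rangle$ is $\Z_2*\Z_2$ and $g$ is an involution, so $n=2$. Again Proposition \ref{lens} applies.

From now on $W$ is hyperbolic. Set $\Gamma=E_W$. Proposition \ref{action} gives a map $\rho$ of $W$ of order $n$, with $\pi_1(W,\rho)=\Gamma$. Let $A_1,\dots,A_k$ be the annuli of $\A$ on $W$, and let $U_j$ be the component of $\overline{H-W}$ attached along $A_j$. Each $U_j$ is a handlebody, and $M_{U_j}=\SS^3$.

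\medskip
{\it Step 1: the handlebodies $U_j$.}
Suppose that $U_j$ carries no curve of $\beta$. Then $\partial U_j-A_j$ is planar with two boundary curves, and it is not a pair of discs because $A_j$ is incompressible. So it is an annulus, and $U_j$ is a solid torus. Since $M_{U_j}=\SS^3$, the annulus $A_j$ is longitudinal, and so is parallel to an annulus of $\partial H-\beta$. This contradicts Proposition \ref{jsj}(1).

Thus every $U_j$ carries some curve of $\beta$, while $W$ carries none. It follows that $f$ permutes the $U_j$ cyclically. So they all have the same genus $h$, and each carries $\mu=n/k$ curves of $\beta$.

Surgery of $\partial H$ along $\beta$ gives a sphere, which $\partial A_j$ divides into two discs and an annulus. The part lying on the side of $U_j$ is either the two discs or the annulus. So surgery of $\partial U_j$ along its $\mu$ curves gives a sphere or a torus, and $h=\mu$ or $h=\mu+1$. Now
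$$\chi(W)=1-n-k(1-h)$$
is negative, which excludes $h=\mu+1$. Therefore $h=\mu$, and $W$ has genus $k\ge2$.

If $\mu=1$, each $U_j$ is a solid torus. As $M_{U_j}=\SS^3$, it is a collar on which $A_j$ is parallel to a neighbourhood of a curve of $\beta$. So $(W,\gamma_W)\cong(H,\beta)$ and $\Gamma=\Lambda$. The map $\rho$ cyclically permutes the $n$ curves, and Proposition \ref{discs} gives a free orbit of $n$ discs cutting $W$ into balls. Since $W$ has genus $n$, these discs form a complete meridian system, and the theorem is proved in this case. We may therefore assume $\mu\ge2$.

\medskip
{\it Step 2: the group $\Gamma$.}
Let $T$ be the tree dual to the lifts of $\A$ in the universal covering of $H$. A suitable lift of $f$ induces an automorphism $\tilde t$ of $T$ with $\tilde t g=\theta(g)\tilde t$ for all $g\in F$. Then $\tilde t^{\,n}$ commutes with $F$. Each vertex over $W$ is determined by its stabilizer, so it is fixed by $\tilde t^{\,n}$. Hence $\Lambda$ acts on the subtree spanned by these vertices, with $t$ acting as $\tilde t$. There are no inversions, because $f$ preserves $V$.

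Having finite order, $t$ fixes a vertex $v$. This vertex lies over $W$, since $f$ preserves none of the $U_j$. We may thus take $\Gamma$ to be the stabilizer of $v$, and $t\in\Gamma$. By the Kurosh theorem, $\Gamma=\langle t\rangle*\Z_{d_1}*\dots*\Z_{d_r}$, with $2\le d_i\le\infty$. Since $\chi(\Gamma)=(1-k)/n$, we obtain
$$\sum_{i=1}^r\Bigl(1-\frac1{d_i}\Bigr)=\frac kn=\frac1\mu\le\frac12 .$$
This forces $\mu=2$, $r=1$ and $d_1=2$. So $n=2k$ and $\Gamma=\langle t\rangle*\langle\tau'\rangle$, with $\tau'$ an involution.

The involutions $\tau=t^k$ and $\tau'$ are not conjugate in $\Gamma$, but $\tau'=g\tau g^{-1}$ for some $g\in\Lambda$. Then $gv\ne v$. As $\tau'$ fixes $v$ and $gv$, it fixes an edge at $v$. Likewise $\tau$ fixes $v$ and $g^{-1}v$, and so it also fixes an edge at $v$.

Let $C$ be the normalizer of $\pi_1(A_1)$ in $\Gamma$. It is the stabilizer of a lift of $A_1$, and it contains $\pi_1(A_1)$ with index $n/k=2$. Since the $A_j$ are permuted transitively, $C$ contains $\Gamma$-conjugates of both $\tau$ and $\tau'$. Therefore $C\cong\Z_2*\Z_2$. This group has only two classes of involutions, represented by any generating pair of involutions. So, in every such pair, one element is conjugate in $\Gamma$ to $\tau$ and the other to $\tau'$. In particular, $\rho^k$ preserves $A_1$ and reverses its core.

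\medskip
{\it Step 3: a new diagram.}
We replace the $U_j$ by standard pieces over which $\rho$ extends. Let $Y$ be a pair of pants with boundary curves $\partial_0,\partial_1,\partial_2$. Consider the reflection of $Y$ which preserves $\partial_0$ and exchanges $\partial_1$ and $\partial_2$. Its product with either the identity or the flip of $I$ is an involution $\iota$ of $Y\times I$ such that $(\partial_0\times I,\iota)$ is conjugate to $(A_1,\rho^k)$. Glue $Y\times I$ to $A_1$ by such a conjugacy, and glue copies of it equivariantly to the other $A_j$.

The result $W^*$ is obtained from $W$ by adding $k$ one-handles, so it is a handlebody of genus $n$. The map $\rho$ extends to $W^*$ with order $n$, and it cyclically permutes the family $\beta^*$ of the $n$ copies of $\partial_1\times\{1/2\}$ and $\partial_2\times\{1/2\}$. Attaching 2-handles along these two curves turns $Y\times I$ into a 2-handle attached along $A_j$. Hence $(W^*,\beta^*)$ is a Heegaard diagram of $M_W=M$, and $\rho$ still induces the shift.

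We have $\pi_1(Y\times I,\iota)=\langle a,\sigma\mid\sigma^2\rangle$, and the subgroup corresponding to $\partial_0\times I$ is generated by $\sigma$ and $a\sigma a^{-1}$. The gluing identifies these with a generating pair $\sigma,\sigma'$ of $C$. By van Kampen's theorem,
$$\pi_1(W^*,\rho)=\langle\Gamma,a\mid a\sigma a^{-1}=\sigma'\rangle .$$
By Step 2, after multiplying $a$ on both sides by elements of $\Gamma$, and inverting it if necessary, the relation becomes $a\tau a^{-1}=\tau'$. Eliminating $\tau'$, we get $\pi_1(W^*,\rho)\cong\Z*\Z_n$. As in Step 1, Proposition \ref{discs} provides a complete meridian system of $W^*$ cyclically permuted by $\rho$. So $(W^*,\beta^*)$ is the required diagram.

The last assertion of the theorem follows from Proposition \ref{known}.
\end{proof}

Combining Theorem \ref{main} with Proposition \ref{known} gives the following characterization.

\begin{corollary}
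A closed irreducible 3-manifold $M$ has a geometric cyclic presentation with $n$ generators if and only if it is a Dunwoody or a twisted Dunwoody manifold of order $n$. If $n\geq2$, and either $n$ is odd or $M$ admits no orientation-reversing homeomorphism, this happens if and only if $M$ is an $n$-fold strongly-cyclic branched covering of a $(1,1)$-knot.
\end{corollary}

\section{Examples and connected sums}

We first show that the twisted manifolds are really needed. Both examples of this section rest on one observation: if $M$ has a cyclic diagram with symmetry $\rho$, then $H_1(M)$ is generated by a single $\rho_*$-orbit.

For $h\ge3$ and coprime $p,q>0$, let $N_h(p/q)$ be the fractional Fibonacci manifold. It is obtained by surgery on Takahashi's closed chain of $2h$ unknots $K_0,\dots,K_{2h-1}$, with coefficient $(-1)^ip/q$ on $K_i$. The presentation $G_{2h}(x_0^qx_1^px_2^{-q})$ is geometric for this manifold (see \cite{VK} and \cite[Theorem 6]{RS}). The exterior $X$ of the chain is hyperbolic, as is that of every closed chain with at least five components \cite[Theorem 5.1]{NR}.

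\begin{proposition}\label{fib}
Fix $h\ge3$. For all but finitely many $p/q$ with $p$ even, $N_h(p/q)$ is a hyperbolic twisted Dunwoody manifold which is not a Dunwoody manifold of any order.
\end{proposition}
\begin{proof}
Write $N=N_h(p/q)$, and let $e_i$ be the meridian of $K_i$. Consecutive components have linking number $\pm1$, and all the other linking numbers vanish. As $p$ is even and $q$ is odd, the surgery relations mod 2 are $e_{i-1}=e_{i+1}$. So $H_1(N;\Z_2)\cong\Z_2^2$, with basis $e_0,e_1$.

By Thurston's Dehn surgery theorem \cite{Th}, for all but finitely many $p/q$ the manifold $N$ is hyperbolic and the cores of the surgery are its $2h$ shortest primitive closed geodesics. An orientation-preserving homeomorphism $\varphi$ of $N$ is then homotopic to an isometry. This restricts to a homeomorphism of $X$ which permutes the surgery slopes.

Suppose that it sends the $i$-th boundary torus to the $j$-th, with matrix $B\in SL_2(\Z)$ in the meridian--longitude bases. By rigidity of $X$, the matrix $B$ belongs to a finite set independent of $p/q$. Setting $J={\rm diag}(1,-1)$, we see that $(p,q)$ is an eigenvector of $J^jBJ^i$. A non-scalar matrix has at most two eigenlines. So, after excluding finitely many further values of $p/q$, we have $J^jBJ^i=\pm{\rm Id}$. Taking determinants gives $i\equiv j$ mod 2, and then $B=\pm{\rm Id}$.

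Hence $\varphi$ acts trivially on $H_1(N;\Z_2)\cong\Z_2^2$, and no $\varphi_*$-orbit generates this group. So $N$ is not a Dunwoody manifold. By Theorem \ref{main} it is a twisted one.
\end{proof}

For reducible manifolds and odd $n$, the following statement replaces Theorem \ref{main}. By a two-bridge link we mean any link in $\SS^3$ with a two-bridge presentation.

\begin{theorem}\label{odd}
\textup{(i)} Let $n$ be odd, and let $G_n(w)$ be geometric for $M$. Then $M$ is a connected sum of lens spaces, copies of $\SS^2\times\SS^1$, and cyclic branched coverings of $(1,1)$-knots or of two-bridge links, with degrees dividing $n$.

\textup{(ii)} Conversely, for any $n$, let $N$ be an $n$-fold cyclic branched covering, not necessarily strongly-cyclic, of a $(1,1)$-knot or of a two-bridge link. Then $N\#\,r(\SS^2\times\SS^1)$ has a geometric cyclic presentation with $n$ generators, for some $r\ge0$.
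\end{theorem}

Before the proof, we show that irreducibility cannot be dropped from Theorem \ref{main}, even for odd $n$.

\medskip

\noindent{\bf Example.} The presentation $G_3(x_0^{11})$ is geometric for
$$M=L(11,1)\#L(11,2)\#L(11,3).$$
A homeomorphism $\varphi$ of $M$ permutes the conjugacy classes of the three free factors of $\pi_1(M)$. Each class determines its summand, which is the end compactification of the corresponding covering space. The three summands are pairwise non-homeomorphic, so each class is preserved, and $\varphi_*$ is diagonal on $H_1(M)=\Z_{11}^3$. Since $\varphi$ preserves the linking form up to sign, the diagonal entries have square $\pm1$. But $-1$ is not a square mod 11, so $\varphi_*^2$ is the identity, and no orbit generates $\Z_{11}^3$. Thus $M$ has no cyclic diagram of any order.

\medskip

\noindent{\it Proof of Theorem \ref{odd}.} (i) We may assume $n\ge3$ and $w\ne1$, since otherwise $M$ is a lens space or a sum of copies of $\SS^2\times\SS^1$. We use the notation of Section \ref{prelim}. By (\ref{sum}) it suffices to consider $M_{H_1}$, and we may suppose that $H_1$ has genus $g\ge2$. By Proposition \ref{cut} and the remarks following Proposition \ref{jsj}, it is then enough to identify $M_W$ for a hyperbolic piece $W$.

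Since $\nu g\le n$, we have $g\le m$, and so $\chi(E)=(1-g)/m>-1$. By (\ref{chi}), each of the groups $E_{W'}$ appearing there has Euler characteristic strictly between $-1$ and $0$. As $n$ is odd, such a subgroup of $\Lambda$ is either $\Z_d*\Z_e$, with $\chi\le-1/3$, or $\Z*\Z_d$, with $\chi\le-2/3$.

Let $\rho$ be the map of $W$ given by Proposition \ref{action}. It has odd order $m_W$, which divides $n$. So it preserves the orientation, and the group it generates acts freely on a neighbourhood of $\gamma_W$. Thus $\gamma_W$ projects to a non-empty family of disjoint simple closed curves on the orbifold $\Sigma=\partial W/\rho$. Since $W$ is hyperbolic, none of them bounds a disc with at most one cone point, and no two of them cobound an annulus without cone points.

By Proposition \ref{discs}, $W$ is obtained from a union of balls by attaching a free orbit of one-handles. We may take the stabilizer of each ball to act on it by rotations, and we extend $\rho$ over the rest of $M_W$ by coning.

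\medskip
{\it Case $E_W\cong\Z_d*\Z_e$.} The quotient $W/\rho$ is a ball, with a trivial two-string tangle as branching set, and $\Sigma$ is a sphere with four cone points. So $\gamma_W$ projects to a single curve, with two cone points on each side. Cap off a component of $\partial W-\gamma_W$ to a sphere. Its stabilizer acts by rotations, and the two fixed points are those lying over the cone points. So $\gamma_W$ is a free orbit, and the quotient of the second handlebody of $M_W$ is again a ball with a trivial two-string tangle. Hence $M_W$ is a cyclic branched covering of a two-bridge link.

\medskip
{\it Case $E_W\cong\Z*\Z_d$.} Now $W/\rho$ is a solid torus with a trivial arc as branching set, and $\Sigma$ is a torus with two cone points of order $d$. By (\ref{chi}), the pieces in the orbit of $W$, which we call {\it copies} of $W$, are the only ones of genus at least two. The components of their complement in $H_1$ are handlebodies of Euler characteristic zero, that is, solid tori. Let $\A'$ be the family of the annuli lying on the copies of $W$.

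Take an essential disc of $H_1$ meeting $\A'$ minimally. It does meet $\A'$, because the complement of the annuli is incompressible in the boundary of each copy of $W$ and of each solid torus. An outermost subdisc meets the annuli in a single spanning arc. It cannot lie in a copy of $W$, since it would then yield a compression of $\partial W-\gamma_W$. So one of the solid tori has a single annulus, which is longitudinal. Call such a solid torus a {\it collar}.

By Proposition \ref{jsj}(1), a collar carries $c\ge1$ parallel curves of $\beta$. Since $f$ sends collars to collars, all the $m$ curves on $H_1$ lie on collars, $c$ on each. Keeping only one curve on each collar still leaves a diagram. Therefore
$$m/c\ge g>-m\chi(E)\ge 2m/3,$$
and $c=1$. It follows that the curves of $\gamma_W$ which face collars form one free $\rho$-orbit. Let $\bar\beta\subset\Sigma$ be its image.

We claim that $\bar\beta$ is non-separating. Otherwise it cuts off a one-holed torus without cone points, whose preimage is not planar. So the image of $\gamma_W$ contains a second curve $\bar\delta$, which cuts this one-holed torus into a pair of pants, and there is no room for a third curve. The annuli over $\bar\delta$, on all the copies of $W$, are exactly the annuli of the solid tori which are not collars, and these solid tori carry no curves of $\beta$.

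Cut $\partial H_1-\beta$ along $\partial\A'$, and consider the regions which either cover the pair of pants or lie on one of these solid tori. Each of them has at least two boundary curves on annuli over $\bar\delta$, and each such curve is shared by two of these regions. So the regions contain a closed chain, and some component of $\partial H_1-\beta$ contains a non-separating curve. This contradicts planarity and proves the claim.

Surgery of $\Sigma$ along $\bar\beta$ now gives a sphere with two cone points of order $d$. Hence the preimage of $\bar\beta$ already has planar complement in $\partial W$, and defines the same manifold $M_W$. The quotient of the second handlebody is then a solid torus with a trivial arc as branching set. So $M_W$ is a cyclic branched covering of a $(1,1)$-knot.

\medskip
(ii) In both cases the base is the union of two halves. Each half is cut, by a disc missing the branching set, into one or two balls containing an unknotted arc. As in \cite{Mu}, lift this structure to $N$. We obtain a Heegaard splitting with $n$ discs on each side, cyclically permuted by the covering group. The discs cut the two handlebodies into balls, each containing exactly one lifted arc.

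Consider the bipartite graph whose vertices are these balls and whose edges are the endpoints of the lifted arcs. Every vertex has degree two, so there is a perfect matching. That is, there are points $y_0,\dots,y_r$ of the Heegaard surface such that every ball contains exactly one of them.

For $i=1,\dots,r$, perform a connected sum of $N$ with itself at points of the surface near $y_{i-1}$ and $y_i$, respecting the two sides and the orientability. This gives a Heegaard splitting of $N\#\,r(\SS^2\times\SS^1)$ in which, on each side, the $r+1$ balls are joined into a single ball. So both families of $n$ discs become complete meridian systems. Their intersections have not changed, and therefore the induced presentation is cyclic. \hfill$\square$

\end{document}
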